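\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title{\textbf{Smooth Biconcave Solutions of the Membrane Shape Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Canham--Helfrich model was introduced to account for the biconcave shape of red blood cells. The biconcave solutions obtained so far by analytic means are singular at the poles or, in general, fail to be critical along the equator. In this paper we prove that, for every spontaneous curvature and every area, the shape equation has real analytic embedded biconcave solutions, and that they belong to a connected family issuing from the round sphere. If the spontaneous curvature is not below an explicit negative number, and in particular in Canham's model, the ratio between the central and the maximal thickness takes every value in $(0,1)$.
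\end{abstract}

\section{Introduction}

A human red blood cell at rest is a disc with a dimple on each face. Its thickness at the center is about one third of its thickness near the rim \cite{EF}. The cell has no nucleus, and its membrane bends easily but hardly stretches. This led Canham \cite{C} to propose in 1970 that the shape is selected by the bending energy of the membrane, with the area and the enclosed volume held fixed. In the form given to it by Helfrich \cite{H}, and up to a constant factor and a topological term, the energy of a closed surface $\Sigma\subset\R^3$ is
$$\mathcal H[\Sigma]:=\int_\Sigma (H-c_o)^2\,d\Sigma\,.$$
Here $H$ is the mean curvature, normalized to be $1/R$ on a sphere of radius $R$, and the constant $c_o$ is the spontaneous curvature. Canham's model is the case $c_o=0$.

The constraints on the area $\mathcal A$ and the volume $\mathcal V$ introduce two Lagrange multipliers, the tension $\lambda$ and the pressure $p$. Critical points of $\mathcal H+\lambda\mathcal A+p\mathcal V$ satisfy the \emph{shape equation} \cite{OH}
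\begin{equation}\label{EL}
\Delta H+2(H-c_o)\left(H^2+c_oH-K\right)-2\lambda H-p=0\,,
\end{equation}
where $K$ is the Gaussian curvature.

Biconcave solutions of \eqref{EL} have been computed numerically since the work of Deuling and Helfrich \cite{DH}. For $c_o=0$, the computations of Seifert, Berndl and Lipowsky \cite{SBL} show a branch of oblate surfaces which leaves the round sphere, develops two dimples, and continues until the dimples touch. The rigorous theory has not reached these shapes. The minimizers constructed in \cite{CV,MS,Sc} are not known to be biconcave. The solutions obtained by local bifurcation \cite{NT} are close to a sphere and hence convex, while the global bifurcation method of \cite{HD} does not determine the shapes along a branch.

There are two analytic constructions of biconcave surfaces, and each has a defect. The first is the explicit discoid of Naito, Okuda and Ou-Yang \cite{NOO}. Its curvature is unbounded at the poles and it is not a critical point (see \cite{LPP,Wu}). In view of this singularity, Tu \cite[Section 3.2.3]{Tu} asked whether the shape of the red blood cell can be explained by a regular solution of \eqref{EL}. The second is due to Au and Wan \cite{AW}. They follow an axially symmetric solution from a pole up to a vertical tangent and then reflect it. The resulting surface satisfies \eqref{EL} away from its equator. However, it is critical only if the conormal derivative of $H$ vanishes on the equator, and this condition is not imposed in \cite{AW}. As we explain in the Appendix, it fails for some of the parameters allowed there. To our knowledge, the existence of a smooth biconcave solution of \eqref{EL} has remained without proof.

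In this paper we prove that such solutions exist. Let $\tau$ be the quotient of the central thickness by the maximal thickness. For $c_o\in\R$ and $R>0$ put
\begin{equation}\label{tauo}
\tau_o:=0\quad\text{if } c_oR\geq-\frac12\,,\qquad\qquad \tau_o:=\frac{2|c_o|R-1}{2|c_o|R+1}\quad\text{if } c_oR<-\frac12\,.
\end{equation}
Our main result, Theorem \ref{main}, states that \emph{for every $\tau\in(\tau_o,1)$ there is a real analytic embedded biconcave solution of \eqref{EL} with area $4\pi R^2$ and thickness ratio $\tau$}. Thus biconcave equilibria exist for every spontaneous curvature and every area. When $c_oR\geq -1/2$, they exist with dimples of every depth short of contact.

In Section 2 we use the conservation of the axial force to lower the order of \eqref{EL} in two ways. One gives a second order equation for the difference of the principal curvatures. The other gives a system which stays regular through arbitrarily thin necks. In Section 3 we describe the closed solutions whose only umbilics are the poles. Section 4 contains the main step, which is the compactness of this class as long as $\tau$ stays away from $\tau_o$ (Theorem \ref{compact}). In Section 5 we conclude with a degree argument.

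\section{Reduction of the Shape Equation}

From now on we write $c=c_o$ and
$$\alpha:=\lambda+c^2\,,\qquad \beta:=p/2\,,\qquad q(t):=-ct^2+\alpha t+\beta\,.$$
Consider the surface obtained by rotating a curve $\gamma(s)=(r(s),z(s))$ about the $z$-axis, where $s$ is the arc length. Define the angle $\varphi$ by $r'=\cos\varphi$ and $z'=-\sin\varphi$, and take the normal $\nu=(\sin\varphi,\cos\varphi)$. The principal curvatures are $\varphi'$ and $\kappa:=\sin\varphi/r$. If $D:=(\varphi'-\kappa)/2$, then
\begin{equation}\label{codazzi}
H=\kappa+D\,,\qquad H^2-K=D^2\,,\qquad \kappa'=\frac{2D\cos\varphi}{r}\,,\qquad (r^2D)'=r^2H'\,.
\end{equation}
Where $r>0$, equation \eqref{EL} is equivalent to the regular system
\begin{equation}\label{system}
r'=\cos\varphi\,,\qquad \varphi'=2H-\kappa\,,\qquad (rH')'=2r\left(q(H)-(H-c)D^2\right).
\end{equation}
We are interested in the solutions which start at a pole, that is,
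\begin{equation}\label{initial}
r(0)=0\,,\qquad \varphi(0)=0\,,\qquad H(0)=a\,,\qquad H'(0)=0\,.
\end{equation}
A dilation by the factor $M$ replaces $(a,c,\alpha,\beta)$ by $(a/M,c/M,\alpha/M^2,\beta/M^3)$.

\begin{proposition}\label{local}
The problem \eqref{system}--\eqref{initial} has a unique solution. It depends analytically on $(s,a,c,\alpha,\beta)$, and it generates a surface which is real analytic at the pole. If $b:=q(a)$, then
\begin{equation}\label{expansion}
\kappa=a+\frac b4\,r^2+O(r^4)\,,\qquad D=\frac b4\,r^2+O(r^4)\,.
\end{equation}
If $b=0$, then $H\equiv a$ and $D\equiv0$.
\end{proposition}
\begin{proof}
Near the pole we use $r$ as the variable. Since $(r\sin\varphi)_r=2rH$, we have $\kappa(r)=\int_0^12tH(tr)\,dt$ and $\cos\varphi=\sqrt{1-r^2\kappa^2}$. The problem becomes
$$H(r)=a+\int_0^r\frac{1}{u\cos\varphi(u)}\int_0^u\frac{2v\left(q(H)-(H-c)(H-\kappa)^2\right)(v)}{\cos\varphi(v)}\,dv\,du\,.$$
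On functions with $|H-a|\leq1$ for $|r|<\epsilon$, the double integral has size and Lipschitz constant $O(\epsilon^2)$, locally uniformly in the parameters. The contraction principle among continuous functions gives uniqueness. Among even holomorphic functions, with complex parameters, it gives existence and analyticity. As $z_r=-r\kappa/\cos\varphi$, the height is an analytic function of $r^2$. The integral equation gives $H=a+br^2/2+O(r^4)$, and hence \eqref{expansion}. If $b=0$, it is solved by $H\equiv a$.
\end{proof}

The next proposition contains the identities on which the paper rests. The first one is the first integral of Zheng and Liu \cite{ZL}, whose constant vanishes because the pole is regular. For $\lambda=p=0$ it integrates to the reduced membrane equation of \cite{PP}.

\begin{proposition}\label{identities}
Every solution of \eqref{system}--\eqref{initial} satisfies
\begin{align}
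\cos\varphi\,H'&=r\left(q(\kappa)-\kappa DH\right),\label{flux}\\
\left(\frac{(r^2D)'}{r^3}\right)'&=2U\,\frac{r^2D}{r^3}\,,\qquad\text{where}\quad U:=\alpha-2c\kappa+\kappa^2-D^2\,.\label{hopf}
\end{align}
Moreover, the function $W:=\left(r(H-c)\right)'$ satisfies
\begin{align}
H&=c+W\cos\varphi+r(H^2-\alpha)\sin\varphi-\beta r^2\,,\label{W1}\\
W'&=r\left(3q(H)-(H-c)H^2\right)-(rH-\sin\varphi)\left(H^2-2cH+\alpha\right).\label{W2}
\end{align}
\end{proposition}
\begin{proof}
Since $q$ is quadratic and $H=\kappa+D$,
\begin{equation}\label{taylor}
q(H)-q(\kappa)=D(\alpha-2c\kappa)-cD^2=D(\alpha-2cH)+cD^2\,.
\end{equation}
Let $F:=r\cos\varphi\,H'-r^2(q(\kappa)-\kappa DH)$. We have $(\kappa DH)'=\kappa'H(D-\kappa)+\kappa\varphi'H'$. Hence the terms of $F'$ which contain $\varphi'H'$ cancel, and \eqref{codazzi} and \eqref{system} give
$$F'=2r\cos\varphi\left[q(H)-(H-c)D^2-q(\kappa)+\kappa DH-D(\alpha-2c\kappa)+DH(D-\kappa)\right].$$
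The bracket vanishes by \eqref{taylor}. As $F(0)=0$, this proves \eqref{flux}. From \eqref{system}, \eqref{flux} and \eqref{taylor} we then obtain
$$r\left(\frac{H'}r\right)'=2\left[q(H)-(H-c)D^2-q(\kappa)+\kappa DH\right]=2DU\,,$$
which is \eqref{hopf} by the last identity in \eqref{codazzi}.

Next, $W=(H-c)\cos\varphi+rH'$. Multiplying by $\cos\varphi$ and using \eqref{flux}, $r\kappa=\sin\varphi$ and $rD=rH-\sin\varphi$, we get \eqref{W1}. Finally,
$$W'=r\left[q(\kappa)-\kappa DH-(H-c)(H^2-D^2)+2q(H)-2(H-c)D^2\right].$$
After substituting $\kappa=H-D$ and \eqref{taylor}, the terms in $D^2$ cancel and \eqref{W2} remains.
\end{proof}

\begin{rem}
At a thin neck both $\kappa$ and $D$ are large. Neither of them appears in \eqref{W1}--\eqref{W2}, whose right-hand sides are polynomials in $r$, $H$, $W$, $\sin\varphi$ and $\cos\varphi$.
\end{rem}

\section{Oblate Solutions}

For the rest of the paper we fix $c\in\R$ and the area $A=4\pi R^2$. We first write the closed solutions we are looking for as the zeros of a map from $\R^3$ to $\R^2$, and then describe their generating curves.

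\subsection{Construction of Closed Surfaces}

We use $P=(a,\alpha,b)\in\R^3$ as parameters, so that $\beta=b+ca^2-\alpha a$. By Proposition \ref{local}, the function
$$y:=\frac{r^2D}{b}=\frac{r^4}4+O(r^6)$$
is analytic in $(s,P)$, also across $b=0$. By \eqref{hopf} and continuity, for every $P$ we have
\begin{equation}\label{y}
\left(\frac{y'}{r^3}\right)'=2U\,\frac y{r^3}\,,\qquad\qquad r^2H'=b\,y'\,.
\end{equation}

\begin{definition}
A point $P$ is \emph{admissible} if there is $\ell>0$ such that the solution of \eqref{system}--\eqref{initial} is defined on $[0,\ell]$ and
$$r>0\ \text{ and }\ y>0\ \text{ on }(0,\ell]\,,\qquad -\pi<\varphi<\frac\pi2\ \text{ on }[0,\ell)\,,\qquad \varphi(\ell)=\frac\pi2\,,\qquad \varphi'(\ell)>0\,.$$
In this case we normalize $z(\ell)=0$ and put
$$\rho:=r(\ell)\,,\qquad z_0:=z(0)\,,\qquad \tau(P):=\frac{z_0}{\max_{[0,\ell]}z}\,.$$
\end{definition}

The quotients $r/s$ and $y/r^4$ are continuous in $(s,P)$ up to $s=0$. Therefore the admissible points form an open set $\mathcal U\subset\R^3$, on which $\ell$ is analytic and $\tau$ is continuous. We define
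$$\Phi(P):=\left(4\pi\int_0^\ell r\,ds-A\,,\ y'(\ell)\right),\qquad\qquad \Z:=\{P\in\mathcal U:\ \Phi(P)=0\,,\ b\geq0\}\,.$$

\begin{proposition}\label{closed}
If $P\in\Z$, then $\gamma|_{[0,\ell]}$ and its reflection in $\{z=0\}$ generate a real analytic immersed sphere $\Sigma_P$ of area $A$ which satisfies \eqref{EL} everywhere.
\end{proposition}
\begin{proof}
By \eqref{y}, $H'(\ell)=0$. Hence $(r,\varphi,H)(s)$ and $(r,\pi-\varphi,H)(2\ell-s)$ solve \eqref{system} with the same data at $s=\ell$, and so they coincide. Thus the reflected arc is the analytic continuation of $\gamma$. Regularity at the two poles follows from Proposition \ref{local}.
\end{proof}

We next show that the round sphere occurs in $\Z$ exactly once. The corresponding multipliers are those of its first buckling mode \cite{OH}.

\begin{proposition}\label{sphere}
The only point of $\Z$ with $b=0$ is $P_*=(1/R,\alpha_*,0)$, where $\alpha_*:=2c/R-3/R^2$. The matrix $\partial\Phi/\partial(a,\alpha)$ is invertible at $P_*$.
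\end{proposition}
\begin{proof}
If $b=0$, then $\varphi=as$. Admissibility forces $a>0$, and the first component of $\Phi$ is $4\pi/a^2-A$. It does not depend on $\alpha$, and its only zero is the simple zero $a=1/R$. For this value, $r=R\sin(s/R)$ and $U=\alpha-\alpha_*-2/R^2$. When $\alpha=\alpha_*$, the function $y_*=r^4/4$ solves the first equation in \eqref{y}, and $y_*'(\ell)=0$. For general $\alpha$,
$$\left(\frac{y'y_*-yy_*'}{r^3}\right)'=\frac{\alpha-\alpha_*}2\,ry\,.$$
Integrating, we see that $y=y_*$ when $\alpha=\alpha_*$, so that $P_*\in\Z$, and that
$$y'(\ell)=\frac2R\,(\alpha-\alpha_*)\int_0^\ell ry\,ds\,.$$
The integral is positive at admissible points, and both assertions follow.
\end{proof}

\subsection{Shape of the Generating Curves}

Let $P\in\Z$ with $b>0$. Then $D>0$ on $(0,\ell]$, so the poles are the only umbilics of $\Sigma_P$. At any zero of $\varphi$ in $(0,\ell)$ we have $\varphi'=2D>0$. Together with \eqref{expansion}, this leaves two possibilities.
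\begin{enumerate}
\item If $a\geq0$, then $\varphi>0$ on $(0,\ell]$. The surface is convex and $\tau=1$. We put $s_1:=0$.
\item If $a<0$, there is $s_1\in(0,\ell)$ such that $\varphi<0$ on $(0,s_1)$ and $\varphi>0$ on $(s_1,\ell]$. The height increases strictly from the pole to $s_1$, and then decreases strictly to the equator. Hence $\tau=z_0/z(s_1)<1$.
\end{enumerate}
In the second case, if $\tau>0$, we say that $\Sigma_P$ is \emph{biconcave} with \emph{thickness ratio} $\tau$. Such a surface has exactly one dimple on each face, and both principal curvatures are negative at its poles.

\begin{proposition}\label{geometry}
Let $P\in\Z$ with $b>0$ and $\tau>0$. Then $\Sigma_P$ is embedded, $0\leq z\leq\rho$ on $[0,\ell]$, and
\begin{align}
r(1-\cos\varphi)&\leq\rho\,|\sin\varphi|&&\text{on }[0,\ell]\,,\label{G0}\\
\kappa\,(z+\rho)&\leq1+\cos\varphi&&\text{on }[0,\ell]\,,\label{G1}\\
-\kappa\,(z-z_0)&\geq1-\cos\varphi&&\text{on }(0,s_1)\,,\label{G2}\\
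z^3&\leq R^2\sqrt{r^2+z^2}&&\text{on }(0,s_1)\,.\label{G3}
\end{align}
Furthermore,
\begin{equation}\label{size}
\frac25R^2\leq\rho^2\leq\max r^2\leq2R^2\,,\qquad\qquad 0\leq\int_{\Sigma_P}H\,d\Sigma\leq4\pi\rho\,.
\end{equation}
\end{proposition}
\begin{proof}
The sphere tangent to $\Sigma_P$ along a parallel meets the axis at the heights
$$\zeta_+:=z+r\tan\frac\varphi2\,,\qquad\qquad \zeta_-:=z-r\cot\frac\varphi2\,,$$
the second being defined where $\varphi\neq0$. From $r\varphi'=\sin\varphi+2rD$ we get
$$\zeta_+'=\frac{rD}{\cos^2(\varphi/2)}>0\,,\qquad\qquad \zeta_-'=\frac{rD}{\sin^2(\varphi/2)}>0\,.$$
Since $\zeta_+(0)=z_0$ and $\zeta_\pm(\ell)=\pm\rho$, it follows that
\begin{equation}\label{zeta}
z_0<\zeta_+\leq\rho\quad\text{on }(0,\ell]\,,\qquad\qquad \zeta_-\leq-\rho\quad\text{on }(s_1,\ell]\,.
\end{equation}
In particular, $0\leq z\leq z(s_1)=\zeta_+(s_1)\leq\rho$. Hence $|\zeta_+-z|\leq\rho$, which is \eqref{G0}. Inequality \eqref{G1} is trivial where $\kappa\leq0$. It is the bound $\zeta_-\leq-\rho$ on $(s_1,\ell]$, and it extends to $s=0$ by continuity. Inequality \eqref{G2} is the bound $\zeta_+\geq z_0$.

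To prove embeddedness, we compute for $s\neq0,s_1$
$$\left(\frac{z-z_0}{r^2+(z-z_0)^2}\right)'=\frac{\sin\varphi\,(\zeta_+-z_0)(\zeta_--z_0)}{\left(r^2+(z-z_0)^2\right)^2}\,.$$
On $(0,s_1)$ we have $\sin\varphi<0$ and $\zeta_->z>z_0$. On $(s_1,\ell]$ we have $\sin\varphi>0$ and $\zeta_-<0<z_0$. So the derivative is negative and $\gamma|_{[0,\ell]}$ is injective. As $z>0$ on $[0,\ell)$ and $r>0$ on $(0,\ell]$, the surface is embedded.

On $(s_1,\ell]$, \eqref{zeta} gives $(r^2+z^2)'=-\sin\varphi\,(\zeta_++\zeta_-)\geq0$. Therefore, if $t\in(0,s_1)$, then $|\gamma|\geq z(t)$ on $[t,\ell]$. Denoting by $\theta$ the angle between $\gamma$ and the positive $z$-axis, we obtain
$$R^2\geq\int_t^\ell r\,ds\geq z(t)^2\int_t^\ell\sin\theta\,|\theta'|\,ds\geq z(t)^2\cos\theta(t)\,,$$
which is \eqref{G3}.

Finally, $R^2=\int_0^\ell r\,ds\geq\max r^2/2$. The total variation of $z$ is at most $2\rho$, so \eqref{G0} gives
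$$R^2=\frac{\rho^2}2+\int_0^\ell r(1-\cos\varphi)\,ds\leq\frac52\rho^2\,.$$
Since $0\leq rD\leq\zeta_+'$, the integral $\int_0^\ell rH\,ds=z_0+\int_0^\ell rD\,ds$ lies in $[0,\rho]$. This proves \eqref{size}.
\end{proof}

\section{Compactness of the Oblate Solutions}

A sequence of closed solutions could degenerate because the multipliers diverge, because the curvature concentrates, or because a neck closes. We now show that none of this happens while the thickness ratio stays away from the number $\tau_o$ of \eqref{tauo}.

\begin{theorem}\label{compact}
For every $\tau_1\in(\tau_o,1)$, the set $\{P\in\Z:\tau(P)\geq\tau_1\}$ is compact.
\end{theorem}

We divide the proof into four lemmas. Let $\Z':=\{P\in\Z: b>0,\ \tau>0\}$. Unless stated otherwise, $C$ denotes a constant which depends only on $c$ and $R$.

We begin by estimating the multipliers in terms of the curvature at the pole.

\begin{lemma}\label{multipliers}
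Let $P\in\Z'$. Then $|\alpha|+|\beta|\leq C(1+|a|)$. Moreover, for $t\in(0,\ell]$ and $J_t:=[t-r(t)/4,t]$,
\begin{equation}\label{L2}
r(t)\int_{J_t}D^2\,ds\leq C(1+|\alpha|)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta$ be a Lipschitz function on $[0,\ell]$ which vanishes near $0$. We multiply the first equation in \eqref{y} by $\eta^2/y$ and integrate by parts. Since $y'(\ell)=0$,
$$2\int_0^\ell\frac{U\eta^2}{r^3}\,ds=\int_0^\ell\frac1{r^3}\left(\frac{\eta^2y'^2}{y^2}-\frac{2\eta\eta'y'}{y}\right)ds\geq-\int_0^\ell\frac{\eta'^2}{r^3}\,ds\,.$$
Choose $0\leq\eta\leq1$ equal to $1$ on $J_t$ and supported in $\{|s-t|\leq r(t)/2\}$, with $|\eta'|\leq4/r(t)$. On its support $r$ is comparable to $r(t)$, and $|\kappa|\leq1/r$. As $r\leq C$ by \eqref{size}, we get
$$\int_0^\ell(D^2-\alpha)\frac{\eta^2}{r^3}\,ds\leq\frac C{r(t)^4}\,.$$
This implies \eqref{L2}. For $t=\ell$ it also gives $\alpha\geq-C$.

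We now bound $\alpha$ from above. The functional $\mathcal H+\lambda\mathcal A+p\mathcal V$ is stationary at $\Sigma_P$ under dilations, which means that
\begin{equation}\label{rescaling}
\alpha A+3\beta\,\mathcal V=c\int_{\Sigma_P}H\,d\Sigma\,.
\end{equation}
Here $\mathcal V>0$ because $\Sigma_P$ is embedded. Suppose first that $a<0$. Then $\beta\geq|a|(\alpha-|c||a|)$. So either $\alpha\leq|c||a|$, or else $\beta\geq0$, in which case \eqref{rescaling} and \eqref{size} give $\alpha\leq C$.

Suppose next that $a\geq0$. Let $X$ be the position vector. The Minkowski formulas give $A=\int H\,X\cdot\nu$ and $\int H=\int K\,X\cdot\nu$, and we also have $3\mathcal V=\int X\cdot\nu$. As $K=\kappa^2+2\kappa D$, equation \eqref{rescaling} becomes
$$\int_{\Sigma_P}\left(q(\kappa)+D(\alpha-2c\kappa)\right)X\cdot\nu\,d\Sigma=0\,.$$
In this case $X\cdot\nu>0$, and $\kappa$ increases from $a$ to $1/\rho$ by \eqref{codazzi}. If $\alpha>2|c|/\rho$, then $\alpha-2c\kappa>0$ and $q(\kappa)\geq q(a)=b>0$, so the integrand is positive. Hence $\alpha\leq2|c|/\rho\leq C$.

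To bound $\beta$, we multiply \eqref{flux} by a cutoff function $\chi\geq0$ supported in $J_\ell$, with $\chi+|\chi'|\leq C$ and $\int\chi\,ds\geq1/C$. This gives
$$\int_{J_\ell}\chi r\left(\beta+\alpha\kappa-c\kappa^2-\kappa DH\right)ds=-\int_{J_\ell}H\left(\chi'\cos\varphi-\chi\varphi'\sin\varphi\right)ds\,.$$
On $J_\ell$ we have $|\kappa|\leq C$ and $|H|+|\varphi'|\leq C(1+|D|)$. Thus \eqref{L2} yields $|\beta|\leq C(1+|\alpha|)$.
\end{proof}

The second lemma describes a solution which comes close to the axis. Its second part contains the neck condition found in \cite{FMRWZ,SBL}: the limiting curvatures on the two sides of a closing neck add up to twice the spontaneous curvature.

\begin{lemma}\label{neck}
Let $N\geq1$, and consider arcs of solutions of \eqref{system}--\eqref{initial} whose coefficients satisfy $|c|,|\alpha|,|\beta|\leq N$. The origin of the arc length may be chosen freely.
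\begin{enumerate}
\item There is $\delta=\delta(N)>0$ with the following property. If an arc is defined on $[t,t+2\delta]$, and if $r(t)\leq\delta$, $|H(t)|\leq N$ and $|W(t)|\leq N$, then $|H|\leq3N$ on $[t,t+2\delta]$. The same holds for every smaller $\delta$.
\item Take a sequence of arcs defined on a nondegenerate compact interval $I\ni0$, with $|H_n|\leq N$ on $I$, $r_n(0)\to0$ and $c_n\to c_*$. Then there are a subsequence and a number $w$ such that, for small $s\neq0$ in $I$,
$$\lim r_n(s)=|s|+O(s^2)\,,\qquad \lim\cos\varphi_n(s)=\pm1+O(s)\,,$$
$$\lim H_n(s)=c_*\pm w+O(s)\,,\qquad \lim\kappa_n(s)=c_*\pm w+O(s)\,,$$
where $\pm$ is the sign of $s$. Moreover, $\limsup|H_n(0)|\leq|c_*|+|w|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first part $r\leq3\delta$. As long as $|H|\leq3N$, equation \eqref{W2} gives $|W'|\leq C(N)$, and then \eqref{W1} gives $|H|\leq2N+C(N)\delta$. For small $\delta$ the value $3N$ is therefore never reached.

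In the second part $r_n$ is bounded on $I$, and so is $W_n'$ by \eqref{W2}. Since $W_n$ is the derivative of the bounded function $r_n(H_n-c_n)$, it is bounded as well. From \eqref{system},
\begin{equation}\label{two}
(r^2/2)''=(r\cos\varphi)'=1-2rH\sin\varphi\,,\qquad\qquad (r\sin\varphi)'=2Hr\cos\varphi\,.
\end{equation}
Hence $r_n$, $r_n\cos\varphi_n$, $r_n\sin\varphi_n$, $r_n(H_n-c_n)$ and $W_n$ are bounded and uniformly Lipschitz. We pass to a subsequence along which they converge uniformly, and we put $w:=\lim W_n(0)$.

In the limit $r\leq|s|$, so the first identity in \eqref{two} gives $r\cos\varphi=s+O(s^2)$ and $r^2=s^2+O(s^3)$. In particular $r>0$ for small $s\neq0$, and there $\cos\varphi_n$, $H_n$ and $\kappa_n$ converge. The assertions about $H_n$ follow from \eqref{W1}. Integrating the second identity in \eqref{two} from $0$, we find $r\sin\varphi=(c_*\pm w)s^2+O(s^3)$ in the limit. Division by $r^2$ gives the assertion about $\kappa_n$.
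\end{proof}

As a first application, we show that our surfaces contain no small spherical pieces.

\begin{lemma}\label{nosphere}
Let $P_n\in\Z'$, and dilate $\Sigma_{P_n}$ by factors $M_n\to\infty$ such that $\alpha_n/M_n^2\to0$ and $\beta_n/M_n^3\to0$. Then the dilated data $(r,\varphi,H,H')$, taken at any points of the upper generating curves, cannot converge to the data at a point with $r>0$ of a solution with $D\equiv0$ and $H\equiv h\neq0$.
\end{lemma}
\begin{proof}
Suppose that they do. We work with the dilated curves. Their coefficients tend to zero and their equatorial radii tend to infinity. So they are defined for an arbitrarily long time after the given points, and \eqref{G1} shows that
\begin{equation}\label{negative}
\limsup_{n\to\infty}\ \max\kappa_n\leq0\,.
\end{equation}
Hence $h<0$. The limit solution generates a round sphere. We choose the arc length so that it ends on the axis at $s=0$. The convergence holds on compact subsets of $(-\pi/|h|,0)$, and so $r_n(0)\to0$.

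For small $\delta$, the first part of Lemma \ref{neck} applies at $t=-\delta$ with $N=|h|+1$. Thus $H_n$ is bounded on $[-\delta,\delta]$, and the second part applies with $c_*=0$. Its conclusion for $s<0$ gives $w=-h$. Its conclusion for small $s>0$ then gives $\lim\kappa_n(s)=|h|+O(s)>0$, which contradicts \eqref{negative}.
\end{proof}

The last lemma bounds the mean curvature. Its proof uses the classical relation between Willmore surfaces of revolution and elastic curves in the hyperbolic plane \cite{LS}. We derive the formula that we need.

\begin{lemma}\label{bounded}
For every $P\in\Z'$ we have $|\alpha|+|\beta|\leq C$, and $|H|+r^2|H'|\leq C$ on $[0,\ell]$.
\end{lemma}
\begin{proof}
By \eqref{G1}, $a\leq2/\rho\leq C$. Suppose that $a_n\to-\infty$ along a sequence, and dilate by $M_n=|a_n|$. By Lemma \ref{multipliers}, the dilated values of $(a,c,\alpha,\beta)$ tend to $(-1,0,0,0)$. By Proposition \ref{local}, the dilated solutions converge to the one with $H\equiv-1$ and $D\equiv0$, against Lemma \ref{nosphere}. Therefore $a$, $\alpha$ and $\beta$ are bounded.

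We claim next that
\begin{equation}\label{scaleinv}
r|D|+r^2|H'|\leq C\,.
\end{equation}
The left-hand side is invariant under dilations. Given $t$, we dilate so that $r(t)=1$. The coefficients stay bounded, because $r\leq C$ before the dilation. Let $Y:=r^2D$. By \eqref{L2}, the integrals of $Y^2$ and $|U|$ over $J_t$ are bounded. So $|Y|\leq C$ somewhere in the first third and somewhere in the last third of $J_t$, and hence $|Y'|\leq C$ at some point of $J_t$. Integrating \eqref{hopf} from that point gives $\sup|Y'|\leq C(1+\sup|Y|)$ on $J_t$. On the other hand,
$$\sup Y^2\leq C+2\int_{J_t}|YY'|\,ds\leq C\left(1+\sup|Y'|\right).$$
These two inequalities bound $Y$ and $Y'=r^2H'$, and the claim follows.

It remains to bound $H$. Suppose that $M_n:=\max|H_n|\to\infty$. We dilate by $M_n$ and place the origin of the arc length at a maximum point. Then $|H_n|\leq1=|H_n(0)|$, and $r_n(0)$ is bounded by \eqref{scaleinv}, since $rH=\sin\varphi+rD$. If $r_n(0)\to0$, the second part of Lemma \ref{neck} applies on $I=[0,1]$ and gives $|w|\geq1$. In that case we move the origin to a small fixed $s>0$. So we may assume that the data at $0$ converge, with $r>0$ and $H\neq0$ in the limit.

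Consider the solution of \eqref{system} with $c=\alpha=\beta=0$ and these limit data, on its maximal interval $J$. It is the locally uniform limit of the dilated solutions. Hence it satisfies $D\geq0$, \eqref{scaleinv} and \eqref{flux}, which now reads $\cos\varphi\,H'+\sin\varphi\,DH=0$. By \eqref{scaleinv}, $r$ tends to zero at any finite end of $J$. Since $|r'|\leq1$, the parameter $\sigma:=\int ds/r$ ranges over all of $\R$.

Let $S:=r^2(\sin\varphi\,H'-\cos\varphi\,DH)$. From \eqref{codazzi} and \eqref{system} we have
$$(r^2H')'=r\cos\varphi\,H'-2r^2HD^2\,,\qquad\qquad (r^2DH)'=r^2H'\varphi'\,.$$
It follows that $S'=r^2\kappa(\cos\varphi\,H'+\sin\varphi\,DH)=0$. Thus $S$ is constant and
\begin{equation}\label{S}
r^2H'=S\sin\varphi\,,\qquad\qquad r^2DH=-S\cos\varphi\,.
\end{equation}
In terms of $k:=rD\geq0$, these identities say that $k_\sigma=S\sin\varphi-k\cos\varphi$ and $k^2=-S\cos\varphi-k\sin\varphi$. Consequently,
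$$k_\sigma^2=S^2+k^2-k^4\,.$$

Assume that $S\neq0$. The right-hand side is positive on $[0,k_1)$, where $k_1>1$ is its only positive zero. If $k<k_1$ at some point, then $k$ decreases at a definite rate in one direction of $\sigma$ and becomes negative, which is impossible. If $k\equiv k_1$, then $S\sin\varphi=k_1\cos\varphi$ forces $\varphi$ to be constant, whereas $r\varphi'=\sin\varphi+2k_1>0$. Hence $S=0$. By \eqref{S}, $H$ is a nonzero constant and $D\equiv0$. This contradicts Lemma \ref{nosphere}.
\end{proof}

With these estimates in hand, only the closing of a neck remains to be excluded.

\begin{proof}[Proof of Theorem \ref{compact}]
Let $P_n\in\Z$ with $\tau(P_n)\geq\tau_1$. By Proposition \ref{sphere} we may assume that $P_n\in\Z'$. By Lemma \ref{bounded} and \eqref{size}, we may also assume that $P_n\to P\in\R^3$, $\rho_n\to\rho>0$ and $z_n(0)\to z_0$. By Proposition \ref{local}, the solutions converge on some interval $[0,s_0]$, and $r_n(s_0)$ is bounded away from zero.

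We claim that $r_n$ is bounded away from zero on $[s_0,\ell_n]$. Otherwise, along a subsequence, its minimum $r_n(t_n)$ tends to zero. The points $t_n$ then stay at a definite distance from $s_0$ and $\ell_n$. Moreover $\varphi_n(t_n)=-\pi/2$, so $t_n$ lies on the part of the curve where $\varphi_n<0$. We may assume that $z_n(t_n)\to z_*$. By Proposition \ref{geometry}, in particular \eqref{G3}, and by the definition of $\tau$,
$$z_*\leq\rho\,,\qquad z_*\leq R\,,\qquad z_0\geq\tau_1z_*\,.$$
We apply the second part of Lemma \ref{neck} on an interval centered at $t_n$. We pass to the limit in \eqref{G1} after the neck, and in \eqref{G2} before the neck, where $\cos\varphi_n<0$. Letting $s\to0$, we obtain
$$(c+w)(z_*+\rho)\leq2\,,\qquad\qquad -(c-w)(z_*-z_0)\geq2\,.$$
Since $z_*\geq z_0\geq0$, the second inequality shows that $z_*>z_0$. Eliminating $w$,
$$c\leq\frac1{z_*+\rho}-\frac1{z_*-z_0}\leq\frac1{z_*}\left(\frac12-\frac1{1-\tau_1}\right)\leq-\frac1{2R}\,\frac{1+\tau_1}{1-\tau_1}\,.$$
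This says that $cR<-1/2$ and $\tau_1\leq\tau_o$, contrary to the hypothesis. The claim is proved.

Since the area is fixed, the claim bounds $\ell_n$, and we may assume that $\ell_n\to\ell$. By Lemma \ref{bounded}, the data on $[s_0,\ell_n]$ stay in a compact set on which \eqref{system} is regular. Hence the solution with parameters $P$ is defined on $[0,\ell]$, with $r>0$ on $(0,\ell]$. It satisfies
$$b\geq0\,,\quad y\geq0\,,\quad y'(\ell)=0\,,\quad -\pi\leq\varphi\leq\frac\pi2=\varphi(\ell)\,,\quad 4\pi\int_0^\ell r\,ds=A\,.$$

It remains to check that $P$ is admissible. At a zero of $y$ in $(0,\ell]$ we would also have $y'=0$, and then $y\equiv0$ by \eqref{y}. This is false near the pole, so $y>0$. Inequality \eqref{G0} passes to the limit and excludes $\varphi=-\pi$. Wherever $\varphi=\pi/2$ we have $\varphi'=1/r+2D>0$, so this value is taken only at $\ell$, and $\varphi'(\ell)>0$. Therefore $P\in\Z$, and $\tau(P)\geq\tau_1$ by continuity.
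\end{proof}

\section{Existence of Biconcave Equilibria}

We now combine Proposition \ref{sphere} and Theorem \ref{compact} through a degree argument of the kind used by Rabinowitz \cite{R}.

\begin{theorem}\label{main}
Let $c_o\in\R$ and $R>0$, and let $\tau_o$ be given by \eqref{tauo}. For every $\tau\in(\tau_o,1)$ there is a real analytic embedded biconcave surface, with area $4\pi R^2$ and thickness ratio $\tau$, which satisfies \eqref{EL} for some $\lambda,p\in\R$. In particular, it is a critical point of $\mathcal H$ with fixed area and volume.

These surfaces can be chosen in a single connected family of embedded solutions of area $4\pi R^2$ which contains the round sphere. They are axially symmetric and symmetric with respect to the plane $\{z=0\}$, and their only umbilics are the poles.
\end{theorem}
\begin{proof}
The set $\Z_o:=\{P\in\Z:\tau(P)>\tau_o\}$ is open in $\Z$ and locally compact. Let $\mathcal C$ be its connected component through $P_*$. We claim that $\inf_{\mathcal C}\tau=\tau_o$.

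If not, $\mathcal C$ is compact by Theorem \ref{compact}. A compact component of a locally compact Hausdorff space is contained in a compact open subset. So there is a compact set $\mathcal K\supset\mathcal C$ which is open in $\Z$. Choose a bounded open set $\mathcal N\supset\mathcal K$ in $\R^3$ such that $\overline{\mathcal N}\subset\mathcal U$ and $\overline{\mathcal N}\cap\Z=\mathcal K$. Then $\Phi$ has no zeros on $\partial\mathcal N\cap\{b\geq0\}$. By homotopy invariance, the Brouwer degree
$$\deg\left(\Phi(\cdot,\cdot,b),\ \{(a,\alpha):(a,\alpha,b)\in\mathcal N\},\ 0\right)$$
does not depend on $b\geq0$. It equals $\pm1$ for $b=0$ by Proposition \ref{sphere}, and it vanishes for large $b$ because $\mathcal N$ is bounded. This contradiction proves the claim.

Since $\mathcal C$ is connected and $\tau(P_*)=1$, the function $\tau$ takes every value of $(\tau_o,1]$ on $\mathcal C$. By Propositions \ref{closed} and \ref{geometry}, each $\Sigma_P$ with $P\in\mathcal C$ is a real analytic embedded solution of area $A$. If $\tau(P)<1$, then $b>0$ and $a<0$, so $\Sigma_P$ is biconcave and has no umbilics besides its poles.
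\end{proof}

In \cite{AW} a biconcave surface is required to consist of two graphs whose profile has a single inflection point. Our solutions have this property at least when the dimples are shallow.

\begin{corollary}\label{graph}
If $\tau<1$ is sufficiently close to $1$, the surfaces of Theorem \ref{main} consist of two graphs over a disc, the curve $\gamma|_{[0,\ell]}$ has exactly one inflection point, and $\{K<0\}$ consists of two annuli.
\end{corollary}
\begin{proof}
It suffices to prove this along a subsequence of any sequence $P_n\in\Z$ with $\tau(P_n)<1$ and $\tau(P_n)\to1$. By Theorem \ref{compact} we may assume that $P_n\to P\in\Z$, with $\tau(P)=1$. Since $a_n<0$, the limit has $a=0$, and hence $b>0$. Its angle is positive on $(0,\ell]$, and $\varphi=bs^3/4+O(s^5)$ by \eqref{expansion}.

It follows that the zero $s_1$ of $\varphi_n$ tends to $0$. For large $n$ we therefore have $\varphi_n>-\pi/2$ everywhere, and $\varphi_n'''>0$ on $[0,s_1]$. As $\varphi_n''(0)=0$, the curvature $\varphi_n'$ increases strictly on $[0,s_1]$, starting from $a_n<0$. On $[s_1,\ell_n]$ it equals $\kappa_n+2D_n>0$. So it has exactly one zero $s_2$, which lies in $(0,s_1)$, and $K=\kappa_n\varphi_n'$ is negative precisely on $(s_2,s_1)$.
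\end{proof}

\begin{rem}
When $c_oR<-1/2$, the restriction $\tau>\tau_o$ is used only to prevent the two dimples from closing up into interior buds. We do not claim that the value \eqref{tauo} is optimal in that range. We have not shown that deep dimples are free of overhangs, and the proof gives no information on uniqueness or stability.
\end{rem}

\section{Appendix. Reflected Caps}

We explain here why the condition $y'(\ell)=0$ cannot be dropped. For $\lambda=p=0$, the following criterion and its relation to dilations are due to L\'opez, Palmer and P\'ampano \cite{LPP}. Their argument carries over to nonzero multipliers.

\begin{proposition}\label{caps}
Consider a solution of \eqref{system}--\eqref{initial} with $\varphi(\ell)=\pi/2$, $z(\ell)=0$ and $r(\ell)=\rho>0$. Let $\Sigma$ be the closed $\mathcal C^2$ surface generated by $\gamma|_{[0,\ell]}$ and its reflection in $\{z=0\}$. Then $\Sigma$ is critical for $\mathcal H+\lambda\mathcal A+p\mathcal V$ if and only if $H'(\ell)=0$. Moreover,
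\begin{equation}\label{defect}
2\pi\rho^2H'(\ell)=\alpha\mathcal A+3\beta\,\mathcal V-c\int_\Sigma H\,d\Sigma\,.
\end{equation}
\end{proposition}
\begin{proof}
Deform $\Sigma$ along a smooth vector field of $\R^3$ with normal component $f$. Each half satisfies \eqref{EL}, so it contributes only boundary terms to the first variation. The terms coming from the tangential component cancel between the two halves. The remaining term of each half is $\oint\left(f\,\partial_nH-(H-c)\,\partial_nf\right)$, where $n$ is its outward conormal along the equator. Since $f$ is of class $\mathcal C^1$, the terms with $\partial_nf$ cancel as well. However, $\partial_nH=H'(\ell)$ for both halves. Hence the first variation is $2H'(\ell)\oint f$. For a dilation $f=\rho$ on the equator, and we obtain \eqref{defect}.
\end{proof}

The main theorem of \cite{AW} assumes that $p>0$ and that every real root of a certain cubic is positive. These hypotheses hold when $c_o=0$, $\lambda\geq0$ and $p>0$. For such parameters the right-hand side of \eqref{defect} is positive on every embedded surface, so none of the reflected caps is critical. The analysis in \cite{AW} of the solution between the pole and the equator is not affected by this observation.

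\begin{thebibliography}{99}

\bibitem{AW} T. K. Au and T. Y. Wan, An analysis on the shape equation for biconcave axisymmetric vesicles, arXiv:math/0001103.

\bibitem{C} P. B. Canham, The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell, \emph{J. Theor. Biol.} \textbf{26} (1970), 61--81.

\bibitem{CV} R. Choksi and M. Veneroni, Global minimizers for the doubly-constrained Helfrich energy: the axisymmetric case, \emph{Calc. Var. Partial Differential Equations} \textbf{48} (2013), 337--366.

\bibitem{DH} H. J. Deuling and W. Helfrich, Red blood cell shapes as explained on the basis of curvature elasticity, \emph{Biophys. J.} \textbf{16} (1976), 861--868.

\bibitem{EF} E. Evans and Y. C. Fung, Improved measurements of the erythrocyte geometry, \emph{Microvasc. Res.} \textbf{4} (1972), 335--347.

\bibitem{FMRWZ} B. Fourcade, L. Miao, M. Rao, M. Wortis and R. K. P. Zia, Scaling analysis of narrow necks in curvature models of fluid lipid-bilayer vesicles, \emph{Phys. Rev. E} \textbf{49} (1994), 5276--5286.

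\bibitem{HD} T. J. Healey and S. Dharmavaram, Symmetry-breaking global bifurcation in a surface continuum phase-field model for lipid bilayer vesicles, \emph{SIAM J. Math. Anal.} \textbf{49} (2017), 1027--1059.

\bibitem{H} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} \textbf{28} (1973), 693--703.

\bibitem{LS} J. Langer and D. Singer, Curves in the hyperbolic plane and mean curvature of tori in 3-space, \emph{Bull. London Math. Soc.} \textbf{16} (1984), 531--534.

\bibitem{LPP} R. L\'opez, B. Palmer and A. P\'ampano, Axially symmetric Helfrich spheres, arXiv:2501.15668.

\bibitem{MS} A. Mondino and C. Scharrer, Existence and regularity of spheres minimising the Canham--Helfrich energy, \emph{Arch. Ration. Mech. Anal.} \textbf{236} (2020), 1455--1485.

\bibitem{NT} T. Nagasawa and I. Takagi, Bifurcating critical points of bending energy under constraints related to the shape of red blood cells, \emph{Calc. Var. Partial Differential Equations} \textbf{16} (2003), 63--111.

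\bibitem{NOO} H. Naito, M. Okuda and Z.-C. Ou-Yang, Counterexample to some shape equations for axisymmetric vesicles, \emph{Phys. Rev. E} \textbf{48} (1993), 2304--2307.

\bibitem{OH} Z.-C. Ou-Yang and W. Helfrich, Bending energy of vesicle membranes: general expressions for the first, second, and third variation of the shape energy and applications to spheres and cylinders, \emph{Phys. Rev. A} \textbf{39} (1989), 5280--5288.

\bibitem{PP} B. Palmer and A. P\'ampano, The Euler--Helfrich functional, \emph{Calc. Var. Partial Differential Equations} \textbf{61} (2022), Paper No. 79.

\bibitem{R} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} \textbf{7} (1971), 487--513.

\bibitem{Sc} J. Schygulla, Willmore minimizers with prescribed isoperimetric ratio, \emph{Arch. Ration. Mech. Anal.} \textbf{203} (2012), 901--941.

\bibitem{SBL} U. Seifert, K. Berndl and R. Lipowsky, Shape transformations of vesicles: phase diagram for spontaneous-curvature and bilayer-coupling models, \emph{Phys. Rev. A} \textbf{44} (1991), 1182--1202.

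\bibitem{Tu} Z. C. Tu, Geometry of membranes, arXiv:1106.2370.

\bibitem{Wu} H. Wu, Helfrich Noether residues at unbranched logarithmic poles: axial force, weak regularity, and the red-blood-cell discoid, arXiv:2609.28278.

\bibitem{ZL} W.-M. Zheng and J. Liu, Helfrich shape equation for axisymmetric vesicles as a first integral, \emph{Phys. Rev. E} \textbf{48} (1993), 2856--2860.

\end{thebibliography}

\end{document}
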